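\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\title{The radius of convergence of the Douglas-Kroll-He\ss{} expansion for two and three dimensional Coulomb-Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lz}{\mathsf{L}^2}
\newcommand{\Hh}{\mathsf{H}^{1/2}}
\begin{document}

\maketitle

\begin{abstract}
The Douglas-Kroll-He\ss{} expansion is a power series in the coupling constant which reduces a Dirac operator to its electronic part. We determine its radius of convergence $\gamma_n$ for the Coulomb potential in dimension $n\in\{2,3\}$. The radius solves an explicit equation and is strictly smaller than the critical coupling $1/(4-n)$, namely $\gamma_2\approx0.491$ and $\gamma_3\approx0.99976$. Below $\gamma_n$ the truncated Hamiltonians converge in the norm resolvent sense at a geometric rate. Above $\gamma_n$ infinitely many of them are unbounded from below. In three dimensions this gives convergence for all nuclear charges $Z\leq137$, where it was known for $Z\leq62$. We extend the convergence to molecules and to several electrons, and we show that a modified expansion converges for all subcritical couplings.
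\end{abstract}

\section{Introduction}
Let $n\in\{2,3\}$ and $\kappa_n:=1/(4-n)$. We write $\Lz$ and $\mathsf{H}^s$ for the spaces of $\C^{2(n-1)}$-valued functions on $\R^n$. With the usual Pauli and Dirac matrices, the free Dirac operator of mass $m\geq0$ is
\begin{align*}
D^m:=\begin{cases}-\ii\boldsymbol{\sigma}\cdot\nabla+m\sigma_3&\text{ if }n=2,\\
-\ii\boldsymbol{\alpha}\cdot\nabla+m\beta&\text{ if }n=3.\end{cases}
\end{align*}
Let $V$ be a hermitian matrix function with $\|V(\mathbf{x})\|\leq1/|\mathbf{x}|$ and let $\gamma\in(-\kappa_n,\kappa_n)$. Then $D^1+\gamma V$ has a distinguished self-adjoint realisation $D_n(\gamma V)$, whose domain lies in $\Hh$ (see \cite{Nenciu,Kato,Mueller} and Section \ref{Section_projectors}). We denote its positive spectral projector by $P_\gamma$, and the quadratic forms of $D^1$ and $V$ by $\mathtt{d}_n$ and $\mathtt{v}$.

For attractive $V$ the minimax principles of M\"uller \cite{Mueller} give the eigenvalues of $D_n(\gamma V)$ in the whole subcritical range. They contain a maximisation over the positronic degrees of freedom. The method of Douglas, Kroll and He\ss{} \cite{Douglas-Kroll,Hess}, a standard tool of relativistic quantum chemistry, aims at more. It removes these degrees of freedom by a unitary transformation, order by order in $\gamma$, so that only a minimisation remains. We use the formulation of Siedentop and Stockmeyer \cite{Siedentop-Stockmeyer}. If $\|P_\gamma-P_0\|<1$, then
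\begin{align}\label{Definition_U}
U_\gamma:=\big(P_\gamma P_0+(1-P_\gamma)(1-P_0)\big)(1-Q_\gamma)^{-1/2},\qquad Q_\gamma:=(P_\gamma-P_0)^2,
\end{align}
is unitary and $U_\gamma P_0=P_\gamma U_\gamma$. The exact electronic Hamiltonian is the part of $U_\gamma^*D_n(\gamma V)U_\gamma$ in $P_0\Lz$. Its form and its Douglas-Kroll-He\ss{} approximation of order $K$ are
\begin{align}\label{Definition_h}
\mathtt{h}_\gamma[\varphi]:=(\mathtt{d}_n+\gamma\mathtt{v})[U_\gamma\varphi]=\sum_{k=0}^\infty\gamma^k\mathtt{h}^{(k)}[\varphi],\qquad
\mathtt{h}_\gamma^K:=\sum_{k=0}^K\gamma^k\mathtt{h}^{(k)},
\end{align}
both defined on $P_0\Hh$. For $K=1$ and $K=2$ one obtains the Brown-Ravenhall and the Jansen-He\ss{} operator. The radius of convergence of \eqref{Definition_h} is always understood in the norm of bounded forms on $P_0\Hh$.

For $\gamma\in(-\kappa_n,\kappa_n)$ and $\omega:=\sqrt{\kappa_n^2-\gamma^2}$ we put
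\begin{align*}
c_n(\gamma):=\frac{2}{\kappa_n}\Bigg|\frac{\Gamma\big(\frac{\omega+1+\ii\gamma}{2}\big)}{\Gamma\big(\frac{\omega+\ii\gamma}{2}\big)}\Bigg|^2,\qquad
q_n(\gamma):=\frac{1-c_n(\gamma)}{1+c_n(\gamma)}.
\end{align*}
The number $c_n(0)$ is the constant $c_n$ of \cite{Mueller}. By Lemma \ref{Lemma_explicit} below the equation
\begin{align}\label{Definition_gamma}
q_n(0)\,q_n(\gamma)=\sqrt{\frac{\kappa_n-\gamma}{\kappa_n+\gamma}}
\end{align}
has exactly one solution $\gamma_n$ in $(0,\kappa_n)$. Our main result reads:

\begin{thm}[Radius of convergence]\label{Theorem_radius}
Let $V=-1/|\cdot|$. For $|\gamma|<\gamma_n$ the form $\mathtt{h}_\gamma$ is well defined and is the sum of a power series \eqref{Definition_h}, whose radius of convergence equals $\gamma_n$. Moreover:
\begin{itemize}
\item[(a)] Let $0\leq\gamma<\gamma_n$ and $\tau\in(\gamma/\gamma_n,1)$. There is a constant $C$ with
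\begin{align}\label{relative_error}
\big|\mathtt{h}_\gamma^K[\varphi]-\mathtt{h}_\gamma[\varphi]\big|\leq C\tau^K\mathtt{h}_\gamma[\varphi]\quad\text{for all }K\in\mathbb{N},\ \varphi\in P_0\Hh.
\end{align}
For large $K$ the forms $\mathtt{h}^K_\gamma$ are closed and positive. The associated operators converge in the norm resolvent sense to the exact electronic Hamiltonian, and all their minimax values have relative error at most $C\tau^K$.
\item[(b)] Let $\gamma>\gamma_n$. Then $\mathtt{h}^K_\gamma$ is unbounded from below for infinitely many $K$.
\end{itemize}
\end{thm}
Evaluating the Gamma functions gives $\gamma_2\approx0.491$ and $\gamma_3\approx0.99976$. For $n=3$ and $\gamma=0.99974$ the left and right hand sides of \eqref{Definition_gamma} are $0.0109\ldots$ and $0.0114\ldots$, so that $\gamma_3>0.99974$. The coupling constant of a nucleus with charge $Z$ is $Z/137.036$. Hence the expansion converges for every $Z\leq137$.

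Convergence was first proven in \cite{Siedentop-Stockmeyer} for $Z\leq51$. Cuenin \cite{Cuenin} reached $Z\leq62$, which is the best result we are aware of. The heavy elements, for which the method is chiefly needed, were therefore not covered. We know of no earlier divergence result for subcritical couplings. In numerical work $U_\gamma$ is often replaced by a product of unitary factors, one for each order \cite{Reiher-Wolf}. This changes the coefficients from the third order on. We make no claim about those series, nor about the case $\gamma=\gamma_n$.

To treat molecules we introduce for a scalar function $v\geq0$ the constant
\begin{align*}
\mathsf{k}_m(v):=\sup_{\eta\in\R\setminus\{0\}}\big\|v^{1/2}(D^m+\ii\eta)^{-1}v^{1/2}\big\|,
\end{align*}
which is the best constant in an inequality of Hardy-Dirac type. Let $\mathbf{a}_1,\dots,\mathbf{a}_M\in\R^n$ be distinct, let $\nu_j\geq0$, and let $V_{\mathrm b}$ be a bounded hermitian matrix function. We consider $V$ and $v$ with
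\begin{align}\label{molecular_potential}
V=V_{\mathrm b}-\sum_{j=1}^M\frac{\nu_j}{|\cdot-\mathbf{a}_j|},\qquad
\|V(\cdot)\|\leq v\leq C\Big(1+\sum_{j=1}^M\frac{1}{|\cdot-\mathbf{a}_j|}\Big).
\end{align}
The operator $D_n(\gamma V)$ is then defined for $|\gamma|<1/\mathsf{k}_1(v)$. Fix $N\in\mathbb{N}$ and $g\geq0$. For $\Phi$ in $\bigwedge^NP_0\Lz$ of class $\Hh$ let $\mathtt{h}_{\gamma,N}[\Phi]$ be the expectation of
\begin{align*}
\sum_{i=1}^N(D^1+\gamma V)_i+\gamma g\sum_{i<j}|\mathbf{x}_i-\mathbf{x}_j|^{-1}
\end{align*}
in the state $U_\gamma^{\otimes N}\Phi$. This is the $N$ electron Hamiltonian in the Furry picture, transported to a space which does not depend on $\gamma$.

\begin{thm}[Several nuclei and electrons]\label{Theorem_molecules}
Assume \eqref{molecular_potential} and put $r_V:=\min\{1/\mathsf{k}_1(v),\ \gamma_n/\max_j\nu_j\}$. Then $\mathtt{h}_{\gamma,N}$ is a convergent power series for $|\gamma|<r_V$. Part (a) of Theorem \ref{Theorem_radius} holds for it, with $r_V$ in place of $\gamma_n$. For $V=-1/|\cdot|$ and $v=1/|\cdot|$ we have $r_V=\gamma_n$.
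\end{thm}
For atoms with $Z\leq51$ this is due to Huber and Stockmeyer \cite{Huber-Stockmeyer}. The following criterion covers realistic geometries.
\begin{cor}\label{Corollary_molecules}
Let $n=3$, $V_{\mathrm b}=0$ and $\nu:=\max_j\nu_j<\gamma_3$. Suppose that the nuclei have mutual distances at least $d\geq4$, and that at every point the potential of all nuclei except a nearest one has modulus at most $w_0$. If
\begin{align}\label{molecular_condition}
(\nu+w_0+b)^2\Big(1+\frac{4\pi^2}{b^2d^2}\Big)<1
\end{align}
for some $b>0$, then the expansion converges at $\gamma=1$ for every $N$.
\end{cor}
For instance, \eqref{molecular_condition} holds with $b=0.075$ if all nuclear charges are at most $118$, $d\geq274$ (two Bohr radii) and $w_0\leq0.02$ (about $375$ Hartree).

The divergence for $\gamma\in(\gamma_n,\kappa_n)$ is a property of the transformation \eqref{Definition_U}. It disappears if one uses Kato's transformation function (Section II.4.2 in \cite{Kato-book}), which is defined by
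\begin{align}\label{Kato_transport}
\partial_\gamma\tilde U_\gamma=[\partial_\gamma P_\gamma,P_\gamma]\tilde U_\gamma,\qquad\tilde U_0=1.
\end{align}
\begin{thm}[Decoupling for all subcritical couplings]\label{Theorem_subcritical}
Let $V$ be a hermitian matrix function with $\|V(\mathbf{x})\|\leq1/|\mathbf{x}|$. Then $\|P_\gamma-P_0\|<1$ for all $|\gamma|<\kappa_n$. If $U_\gamma$ is replaced by $\tilde U_\gamma$ in \eqref{Definition_h}, then the coefficients of order at most two are unchanged, the series converges for $|\gamma|<\kappa_n$, and part (a) of Theorem \ref{Theorem_radius} holds with $\kappa_n$ in place of $\gamma_n$.
\end{thm}
The first statement extends the block diagonalisation of \cite{Cuenin}, obtained there for $Z\leq124$.

The main task is to keep the spectrum of $Q_z$ away from $[1,\infty)$ for complex $z$. In the next section we do this in $\Lz$. The spectrum in $\Hh$ is governed in addition by the massless operator, which produces the constant $\gamma_n$ and is studied in Section \ref{Section_massless}. The last three sections contain the proofs of Theorems \ref{Theorem_radius}, \ref{Theorem_molecules} and \ref{Theorem_subcritical}.

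\section{Spectral projectors for complex coupling constants}\label{Section_projectors}
The angular momentum channel decomposition (see \cite{Thaller}) identifies $\Lz$ with an orthogonal sum of copies of $\Lz(\R_+;\C^2)$, in which $D^m$ acts as
\begin{align}\label{channel}
-J\partial_r+\frac{\kappa}{r}\sigma_1+m\sigma_3,\qquad J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad|\kappa|\in\kappa_n+\mathbb{N}_0.
\end{align}
The following inequality goes back to Kato \cite{Kato}.
\begin{lem}\label{Lemma_Kato}
For every $m\geq0$ we have $\mathsf{k}_m(1/|\cdot|)\leq1/\kappa_n$.
\end{lem}
\begin{proof}
In a channel, $J(D^m+\ii\eta)=\partial_r+A-\kappa\sigma_3/r$ with $A:=m\sigma_1+\eta\sigma_2$. Let $w$ be the component of a Schwartz function in this channel. Since $A$ anticommutes with $\sigma_3$ and $w(0)=0$,
\begin{align*}
\|r^{1/2}(w'+Aw-\kappa\sigma_3w/r)\|^2=\|r^{1/2}(w'+Aw)\|^2+\kappa^2\|r^{-1/2}w\|^2.
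\end{align*}
The claim follows, because $(D^m+\ii\eta)^{-1}$ preserves the Schwartz space.
\end{proof}

Indefinite forms were used for the block diagonalisation of Dirac operators in \cite{Langer-Tretter,Cuenin}. We use them in the following way.
\begin{lem}\label{Lemma_separation}
Let $P,P'$ be bounded projectors in a Hilbert space, $\Pi$ a bounded hermitian form and $\delta>0$. Assume that $\Pi[\psi]\geq\delta\|\psi\|^2$ on the ranges of $P$ and $P'$, and that $\Pi[\psi]\leq-\delta\|\psi\|^2$ on their kernels. Then $\zeta-(P-P')^2$ is invertible for every $\zeta\geq1$. The norms of $P$ and of this inverse are bounded in terms of $\|\Pi\|/\delta$ and $\zeta$.
\end{lem}
\begin{proof}
Put $S:=2P-1$ and $S':=2P'-1$. Then
\begin{align*}
\Re\,\Pi[\psi,S\psi]=\Pi[P\psi]-\Pi[(1-P)\psi]\geq\tfrac\delta2\big(\|\psi\|^2+\|S\psi\|^2\big),
\end{align*}
and likewise for $S'$. Hence $\|S\|\leq2\|\Pi\|/\delta$, and $\|(S+tS')\psi\|\geq\delta\|\psi\|/(2\|\Pi\|)$ for $t\in[0,1]$. As $S$ is invertible, so is $S+tS'$ by the method of continuity. Finally $(S+tS')^2=(1+t)^2-4t(P-P')^2$, and $(1+t)^2/(4t)$ takes every value in $[1,\infty)$ for $t\in(0,1]$.
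\end{proof}

For the rest of this section let $m\in\{0,1\}$, and let $V$ be a hermitian matrix function with $\|V(\cdot)\|\leq v\leq C(m+\sum_j|\cdot-\mathbf{a}_j|^{-1})$. We put $T:=|D^m|$ and denote by $\mathfrak{H}^s$ the Sobolev space with norm $\|T^s\cdot\|$, which is homogeneous if $m=0$. By Herbst's inequality \cite{Herbst}
\begin{align}\label{Herbst}
v^sT^{-s}\text{ is bounded for }s\in[0,1).
\end{align}
Thus $H_z:=D^m+zV$ is bounded from $\mathfrak{H}^{1/2}$ to $\mathfrak{H}^{-1/2}$.

Let $|z|\leq r_0<1/\mathsf{k}_m(v)$. We equip $\mathfrak{H}^{1/2}$ with the equivalent norm $\|\psi\|_+:=\|W\psi\|$, where $W\psi:=(v^{1/2}\psi,\varepsilon T^{1/2}\psi)\in\Lz\oplus\Lz$, and $\mathfrak{H}^{-1/2}$ with the dual norm $\|\cdot\|_-$. The norm of $R_0(\eta):=(D^m+\ii\eta)^{-1}$ between these spaces is $\|WR_0(\eta)W^*\|\leq\mathsf{k}_m(v)+O(\varepsilon)$. For small $\varepsilon>0$ we therefore have
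\begin{align}\label{small_gain}
\|V\psi\|_-\leq\|\psi\|_+,\qquad\|R_0(\eta)f\|_+\leq k_1\|f\|_-\quad\text{with }k_1r_0<1.
\end{align}
By the Neumann series $H_z+\ii\eta:\Hh\to\mathsf{H}^{-1/2}$ has for $m+|\eta|>0$ the inverse
\begin{align}\label{resolvent}
R_z(\eta):=\big(1+zR_0(\eta)V\big)^{-1}R_0(\eta)=R_0(\eta)-zR_0(\eta)VR_z(\eta),
\end{align}
and the two expressions in \eqref{resolvent} give
\begin{align}\label{resolvent_bounds}
\|T^{1/2}R_z(\eta)\|\leq C(m+|\eta|)^{-1/2},\qquad\|R_z(\eta)\|\leq C(m+|\eta|)^{-1}.
\end{align}
For $m=1$ and real $z$, the restriction of $H_z$ to $\{\psi\in\Hh:H_z\psi\in\Lz\}$ is thus self-adjoint and boundedly invertible. This is the operator $D_n(zV)$.

\begin{lem}\label{Lemma_projectors}
For $|z|<1/\mathsf{k}_m(v)$ the weak limit
\begin{align}\label{sign_integral}
2P_z-1:=\frac1\pi\lim_{L\to\infty}\int_{1/L<|\eta|<L}R_z(\eta)\,\dd\eta
\end{align}
defines a holomorphic family of bounded projectors in $\Lz$. The spectrum of $Q_z:=(P_z-P_0)^2$ in $\Lz$ does not meet $[1,\infty)$.
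\end{lem}
For real $z$ this is the positive spectral projector, by the spectral theorem.
\begin{proof}
For $I\in\{\R,\R_+,\R_-\}$ let $\mathfrak{W}(I)$ be the Hilbert space of $u\in\Lz(I;\mathfrak{H}^{1/2})$ with $\partial_tu\in\Lz(I;\mathfrak{H}^{-1/2})$. It embeds into the continuous $\Lz$-valued functions on $\overline I$ which vanish at infinity, and $\partial_t\|u\|^2=2\Re\langle u,\partial_tu\rangle$. Elements of $\mathfrak{W}(\R_+)$ and $\mathfrak{W}(\R_-)$ with the same value at $0$ combine to an element of $\mathfrak{W}(\R)$. By \eqref{small_gain} and the Fourier transform in $t$, the map $\partial_t+H_z:\mathfrak{W}(\R)\to\Lz(\R;\mathfrak{H}^{-1/2})$ is an isomorphism.

Given $\psi\in\Lz$, put $u_0(t):=\ee^{-tT}P_0\psi$ for $t>0$ and $u_0(t):=-\ee^{tT}(1-P_0)\psi$ for $t<0$. Then $u:=u_0-z(\partial_t+H_z)^{-1}Vu_0$ is the unique solution of
\begin{align}\label{transmission}
(\partial_t+H_z)u=\delta_0(t)\psi,\qquad u|_{\R_\pm}\in\mathfrak{W}(\R_\pm).
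\end{align}
Define $P_z\psi:=u(0+)$. This is bounded and holomorphic in $z$, and $(1-P_z)\psi=-u(0-)$. The function $u\mathbf{1}_{t>0}$ solves \eqref{transmission} with datum $P_z\psi$. Hence $P_z$ is a projector, and $\psi$ lies in its range (kernel) if and only if $u$ vanishes for $t<0$ (for $t>0$). The Fourier transform of $u-u_0\in\mathfrak{W}(\R)$ is $(R_z(\eta)-R_0(\eta))\psi$. Its scalar product with any element of $\Lz$ is integrable, since $\int T(T^2+\eta^2)^{-1}\dd\eta=\pi$. Fourier inversion at $t=0$ gives \eqref{sign_integral}.

Now we construct a form for Lemma \ref{Lemma_separation}. It is a storage function as in the Kalman-Yakubovich-Popov lemma of control theory, see \cite{Willems}. Choose $k_2\in(k_1,1/r_0)$ and put
\begin{align*}
\mathtt{s}_I[u]&:=\int_I\Big(\|u\|_+^2-k_2^2\|(\partial_t+D^m)u\|_-^2\Big)\dd t,\\
\Pi[\psi]&:=\sup\big\{\mathtt{s}_{\R_+}[u]:u\in\mathfrak{W}(\R_+),\ u(0)=\psi\big\}.
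\end{align*}
By \eqref{small_gain} we have $\mathtt{s}_\R[u]\leq-c\|u\|^2_{\mathfrak{W}(\R)}$ with $c>0$. In particular $-\mathtt{s}_{\R_+}$ is coercive on the subspace where $u(0)=0$. The supremum is taken over the translate of this subspace by $\ee^{-tT}\psi$. Thus it is attained at a function which depends linearly and continuously on $\psi$, and $\Pi$ is a bounded hermitian form on $\Lz$.

Let $u\in\mathfrak{W}(\R_\pm)$ solve $(\partial_t+H_z)u=0$. Then $\|u(0)\|^2\leq C\int\|u\|_+^2\dd t$, and therefore
\begin{align*}
\mathtt{s}_{\R_\pm}[u]\geq(1-k_2^2r_0^2)\int_{\R_\pm}\|u\|_+^2\dd t\geq\delta\|u(0)\|^2
\end{align*}
with some $\delta>0$. The upper sign gives $\Pi[\psi]\geq\delta\|\psi\|^2$ on $\Ran P_z$. For $\psi\in\ker P_z$ we combine the solution on $\R_-$ which ends at $\psi$ with an arbitrary competitor on $\R_+$. Since $\mathtt{s}_\R\leq0$, we get $\Pi[\psi]\leq-\delta\|\psi\|^2$. The same form works for $z=0$, so Lemma \ref{Lemma_separation} applies.
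\end{proof}

\begin{lem}\label{Lemma_form_domain}
Let $m=1$. For $|z|<1/\mathsf{k}_1(v)$ the family $P_z$ is holomorphic with values in the bounded operators on $\Hh$.
\end{lem}
\begin{proof}
It suffices to prove a bound which is uniform in $|z|\leq r_0$. By \eqref{Herbst} the operator $T^{\delta}VT^{-\delta}:\mathfrak{H}^{1/2}\to\mathfrak{H}^{-1/2}$ is bounded and holomorphic in $\delta$ for $|\Re\delta|<1/4$, hence norm continuous. So for small $\delta>0$ the Neumann series in \eqref{resolvent} also converges in $\mathfrak{H}^{1/2+\delta}$, uniformly in $\eta$. This gives
\begin{align*}
\big|\langle\varphi,(R_z(\eta)-R_0(\eta))\psi\rangle\big|\leq C\|T^{1/2-\delta}R_0(\eta)^*\varphi\|\,\|T^{1/2+\delta}R_0(\eta)\psi\|.
\end{align*}
We multiply the two factors by $|\eta|^{\delta-1/2}$ and $|\eta|^{1/2-\delta}$. By the Cauchy-Schwarz inequality and the spectral theorem, the integral over $\eta$ is at most $C\|T^{-1/2}\varphi\|\|T^{1/2}\psi\|$.
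\end{proof}

\section{The massless operator in the Mellin representation}\label{Section_massless}
In this section $m=0$, $V=-1/|\cdot|$ and $|z|<\kappa_n$. The corresponding operators exist by Lemmata \ref{Lemma_Kato} and \ref{Lemma_projectors}, and we denote them by $H_z^\circ$, $P_z^\circ$, $Q_z^\circ$. Conjugation with $J$ reverses the sign of $\kappa$ in \eqref{channel}, so we may assume $\kappa\geq\kappa_n$.

We introduce polar coordinates $t=\rho\cos\phi$, $r=\rho\sin\phi$ with $\phi\in(0,\pi)$. Then $\partial_t-J\partial_r=\ee^{-\phi J}(\partial_\rho-\rho^{-1}J\partial_\phi)$. Consequently
\begin{align}\label{ansatz}
u=\rho^{-\lambda-1/2}\ee^{z(\pi/2-\phi)}\ee^{\phi J/2}w(\phi)
\end{align}
solves $(\partial_t+H_z^\circ)u=0$ in the channel $\kappa$ if and only if
\begin{align}\label{ODE}
w'=\Big((\lambda+z\cot\phi)J+\frac{\kappa}{\sin\phi}\sigma_3\Big)w.
\end{align}
Let $\mathbf{e}(\theta):=(\cos\theta,\sin\theta)^{\top}$ for $\theta\in\C$. The residue $G:=zJ+\kappa\sigma_3$ at $\phi=0$ has the eigenvalues $\pm\omega$, where $\omega:=\sqrt{\kappa^2-z^2}$ has positive real part. An eigenvector for $\omega$ is $\mathbf{e}(\theta_0)$ with $\theta_0:=\frac12\arcsin(z/\kappa)$. So \eqref{ODE} has a Frobenius solution $w=\phi^\omega(\mathbf{e}(\theta_0)+O(\phi))$, which is holomorphic in $(\lambda,z)$. Only its multiples belong to $\Lz(\dd\phi/\sin\phi)$ near $0$. As long as $w_1^2+w_2^2\neq0$, it is a multiple of $\mathbf{e}(\theta)$, where $\theta=\theta_\kappa(\phi;\lambda,z)$ satisfies
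\begin{align}\label{Pruefer}
\theta'=\lambda+z\cot\phi-\kappa\frac{\sin2\theta}{\sin\phi},\qquad\theta(0)=\theta_0.
\end{align}
We put $\Theta_\kappa(\lambda,z):=\theta_\kappa(\pi/2;\lambda,z)$ and omit the index if $\kappa=\kappa_n$. Note that
\begin{align}\label{symmetries}
\theta_\kappa(\phi;-\lambda,-z)=-\theta_\kappa(\phi;\lambda,z),\qquad\theta_\kappa(\phi;\overline\lambda,\overline z)=\overline{\theta_\kappa(\phi;\lambda,z)}.
\end{align}
For real $\lambda$ and $z$ the angle exists on $[0,\pi/2]$. Differentiating the Wronskians of $w$ with $\partial_\lambda w$ and $\partial_zw$, we find for $\phi\in(0,\pi/2]$
\begin{align}\label{monotonicity}
|w|^2\partial_\lambda\theta=\int_0^\phi|w|^2>0,\qquad|w|^2\partial_z\theta=\int_0^\phi|w|^2\cot>0.
\end{align}
Moreover $\theta(\cdot\,;0,0)=0$, and $\theta=\theta_0+\phi/2$ if $\lambda=\omega+1/2$. Hence
\begin{align}\label{real_bounds}
0\leq\theta(\phi;\mu,a)\leq\tfrac12\arcsin(a/\kappa_n)+\tfrac\phi2<\tfrac\pi2\quad\text{for }\mu\in[0,\tfrac12],\ a\in[0,\kappa_n).
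\end{align}

\begin{lem}\label{Lemma_explicit}
For $z\in(-\kappa_n,\kappa_n)$ we have
\begin{align}\label{explicit}
\tan\Theta(\tfrac12,z)=\sqrt{\frac{\kappa_n+z}{\kappa_n-z}}\;q_n(z),\qquad0<q_n(z)<1.
\end{align}
The sum $\Theta(\frac12,\gamma)+\Theta(\frac12,0)$ increases strictly with $\gamma$ and equals $\pi/2$ at exactly one point $\gamma_n\in(0,\kappa_n)$. This point is the only solution of \eqref{Definition_gamma} in $(0,\kappa_n)$.
\end{lem}
\begin{proof}
Let $\kappa=\kappa_n$ and $\lambda=1/2$. Then $Y:=\ee^{-\phi J/2}w$ solves $Y'=(G\cot\phi-\kappa\sigma_1)Y$. We write $Y=Y_1\mathbf{e}(\theta_0)+Y_2\sigma_1\mathbf{e}(\theta_0)$. Since $\sigma_1$ anticommutes with $G$,
\begin{align*}
Y_1'=\omega Y_1\cot\phi-\kappa Y_2,\qquad Y_2'=-\omega Y_2\cot\phi-\kappa Y_1.
\end{align*}
Thus $Y_1''=\big(z^2+\omega(\omega-1)\sin^{-2}\phi\big)Y_1$, and on $(0,\pi/2]$
\begin{align*}
Y_1=(\sin\phi)^\omega\,{}_2F_1\big(a,\overline a;\omega+\tfrac12;\sin^2\phi\big),\qquad a:=\tfrac{\omega+\ii z}2.
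\end{align*}
By Gauss' connection formula (Section 14.53 in \cite{Whittaker-Watson}), $Y_1$ is a multiple of $|\Gamma(a+\frac12)|^{-2}-2|\Gamma(a)|^{-2}\cos\phi+O(\cos^2\phi)$ as $\phi\nearrow\pi/2$. At $\phi=\pi/2$ we get $Y_2/Y_1=-Y_1'/(\kappa Y_1)=-c_n(z)$. Applying $\ee^{\pi J/4}$ yields
\begin{align*}
\frac{w_2}{w_1}=\frac{\cos\theta_0+\sin\theta_0}{\cos\theta_0-\sin\theta_0}\cdot\frac{1-c_n(z)}{1+c_n(z)},
\end{align*}
which is the identity in \eqref{explicit}. The function $q_n$ is even and smaller than $1$. It is positive for $z\geq0$ by \eqref{monotonicity} and \eqref{real_bounds}.

We have $\Theta(\frac12,0)<\pi/4$, because $q_n(0)<1$. As $z\nearrow\kappa_n$, the reflection formula gives $c_n(z)\to\tanh(\pi\kappa_n/2)<1$, so $\Theta(\frac12,z)\to\pi/2$. With \eqref{monotonicity} this proves existence and uniqueness of $\gamma_n$. Finally, \eqref{Definition_gamma} says that $\tan\Theta(\frac12,\gamma)\tan\Theta(\frac12,0)=1$.
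\end{proof}

The next lemma shows that real parameters are the worst case.
\begin{lem}\label{Lemma_comparison}
Let $|z|\leq\gamma<\kappa_n$ and $|\Re\lambda|\leq1/2$. Then $\theta_\kappa$ exists on $[0,\pi/2]$ in every channel, and:
\begin{itemize}
\item[(i)] If $\mu\in[0,1/2]$, $a\in[0,\gamma]$, $\Re\lambda\leq\mu$ and $\Re z\leq a$, then $\Re\Theta_\kappa(\lambda,z)\leq\Theta(\mu,a)$.
\item[(ii)] If $\Im\lambda\geq0$, then $\Im\Theta_\kappa(\lambda,z)\geq-C$, where $C$ depends only on $n$ and $\gamma$.
\end{itemize}
\end{lem}
\begin{proof}
With $\theta_\kappa=x+\ii y$, Equation \eqref{Pruefer} reads
\begin{align}
x'&=\Re\lambda+(\Re z\cos\phi-\kappa\sin2x\cosh2y)/\sin\phi,\label{x_equation}\\
y'&=\Im\lambda+(\Im z\cos\phi-\kappa\cos2x\sinh2y)/\sin\phi.\label{y_equation}
\end{align}
Let $X:=\theta(\cdot\,;\mu,a)$. From $\kappa\sin2x(0)\cosh2y(0)=\Re z$ and $|x(0)|<\pi/4$ we get $x(0)\leq X(0)$. Wherever $X<x<\pi/2$, we have by \eqref{real_bounds} and \eqref{x_equation}
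\begin{align*}
(x-X)'\leq-\kappa_n(\sin2x-\sin2X)/\sin\phi.
\end{align*}
Near $\phi=0$ the right hand side is negative, since there $x<\pi/4$. Away from $0$ Gronwall's lemma applies. Hence $x\leq X$ as long as $\theta_\kappa$ exists. By \eqref{symmetries} we get in particular
\begin{align}\label{x_bound}
|x|\leq\theta(\cdot\,;\tfrac12,\gamma)<\pi/2.
\end{align}
The function $p:=(w_1+\ii w_2)\overline{(w_1-\ii w_2)}$ has the argument $2x$ and solves
\begin{align*}
p'=2\ii\Re(\lambda+z\cot\phi)\,p+2\kappa|w|^2/\sin\phi.
\end{align*}
At a first zero of $p$ in $(0,\pi/2]$ we would have $p'>0$. Then $\ee^{2\ii x}$ would tend to $-1$, which contradicts \eqref{x_bound}. This proves the existence of $\theta_\kappa$ and (i).

By \eqref{x_bound} there are $c,\phi_0>0$, depending only on $n$ and $\gamma$, such that $\cos2x\geq c$ on $[0,\phi_0]$. For large $\kappa$, Equation \eqref{x_equation} shows that $|x|\leq\pi/8$ on all of $[0,\pi/2]$, and we may assume $c\leq\cos(\pi/4)$. Choose $C_0$ larger than all possible values of $|y(0)|$ and with $c\kappa_n\sinh2C_0>\gamma$. By \eqref{y_equation}, $y'>0$ wherever $y=-C_0$ and $\cos2x\geq c$. This proves (ii) for large $\kappa$. For each of the finitely many other $\kappa$ and large $\Im\lambda$, we also have $y'>0$ wherever $y=-C_0$ and $\phi\geq\phi_0$. The remaining parameters form a compact set, on which $\Theta_\kappa$ is continuous.
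\end{proof}

If $w$ solves \eqref{ODE} with $-z$ in place of $z$, then $\sigma_1w(\pi-\cdot)$ solves \eqref{ODE}. So the solutions which belong to $\Lz(\dd\phi/\sin\phi)$ near $0$, respectively near $\pi$, take their values at $\pi/2$ in the lines
\begin{align*}
\ell^+_\kappa(\lambda,z):=\C\,\mathbf{e}\big(\Theta_\kappa(\lambda,z)\big),\qquad
\ell^-_\kappa(\lambda,z):=\C\,\mathbf{e}\big(\tfrac\pi2-\Theta_\kappa(\lambda,-z)\big).
\end{align*}
\begin{lem}\label{Lemma_symbol}
Let $|z|\leq\gamma<\gamma_n$, $|\Re\lambda|\leq1/2$ and $\zeta\geq1$. The projector $\mathcal{P}_\kappa(\lambda,z)$ onto $\ell^+_\kappa(\lambda,z)$ along $\ell^-_\kappa(\lambda,z)$ and the inverse of $\zeta-(\mathcal{P}_\kappa(\lambda,z)-\mathcal{P}_\kappa(\lambda,0))^2$ exist. They are holomorphic in $(\lambda,z)$ and bounded uniformly in $\kappa$, $\lambda$ and $z$.
\end{lem}
\begin{proof}
We construct a form on $\C^2$ as in Lemma \ref{Lemma_separation}. The matrix $\sigma_1$ maps $\ell_\kappa^\pm(\lambda,z)$ to $\ell_\kappa^\mp(\lambda,-z)$. By this and \eqref{symmetries} we may assume that $\Re\lambda$, $\Im\lambda$ and $\Re z$ are non-negative. Put $A:=\Theta(\frac12,\gamma)$ and $B:=\Theta(\frac12,0)$. Since $\gamma<\gamma_n$, we can choose $c\in(A,\frac\pi2-B)$. By Lemma \ref{Lemma_comparison} and \eqref{symmetries}, the lines for the couplings $z$ and $0$ have the form $\C\mathbf{e}(\theta)$ with
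\begin{align*}
\Re\theta&\in[0,A],&\Im\theta&\geq-C&&\text{in the case of }\ell^+_\kappa,\\
\Re\theta&\in[\tfrac\pi2-B,\tfrac\pi2+A],&\Im\theta&\leq C&&\text{in the case of }\ell^-_\kappa.
\end{align*}
So $\pm(c-\Re\theta)$ lies in a fixed compact subset of $(0,\pi/2)$. For $w\in\C^2$ put $w_\pm:=w_1\pm\ii w_2$. On $\C\mathbf{e}(\theta)$ the quotient $\xi:=\ii\ee^{-2\ii c}w_+/w_-$ equals $\ii\ee^{2\ii(\theta-c)}$. Hence there is a $\delta>0$ such that
\begin{align*}
\pm\Re\xi\geq\delta|\xi|\quad\text{and}\quad|\xi|^{\pm1}\leq\ee^{2C}\quad\text{on }\ell_\kappa^\pm.
\end{align*}
With $\varepsilon:=\delta\ee^{-2C}/2$ the hermitian form
\begin{align*}
\Pi[w]:=\Re\big(\ii\ee^{-2\ii c}w_+\overline{w_-}\big)+\varepsilon\big(|w_-|^2-|w_+|^2\big)=|w_-|^2\big(\Re\xi+\varepsilon-\varepsilon|\xi|^2\big)
\end{align*}
therefore satisfies $\pm\Pi[w]\geq\varepsilon|w_-|^2(1+|\xi|^2)=2\varepsilon|w|^2$ on $\ell_\kappa^\pm$. In particular $\ell^+_\kappa\neq\ell^-_\kappa$, and Lemma \ref{Lemma_separation} gives the uniform bounds.
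\end{proof}

In each channel we use the Mellin representation
\begin{align}\label{Mellin}
\psi(r)=\frac{\ee^{\pi J/4}}{\sqrt{2\pi}}\int_{\Re\lambda=0}r^{-\lambda-1/2}\tilde\psi(\lambda)\,\dd\Im\lambda.
\end{align}
\begin{lem}\label{Lemma_massless}
Let $|z|\leq\gamma<\gamma_n$ and $\zeta\geq1$. Then $P_z^\circ$ acts on $\tilde\psi$ as multiplication by $\mathcal{P}_\kappa(\cdot,z)$. The operators $P_z^\circ$ and $(\zeta-Q_z^\circ)^{-1}$ are bounded on $\Hh$, uniformly in $z$.
\end{lem}
\begin{proof}
By \eqref{sign_integral} the projector $P_z^\circ$ preserves the channels. Let $u$ solve \eqref{transmission} in one channel. By \eqref{Herbst} the integral $\iint|u|^2r^{-1}\dd r\,\dd t=\iint|u|^2\dd\rho\,\dd\phi/\sin\phi$ is finite. The Mellin transform in $\rho$ represents $u$ as a superposition of functions \eqref{ansatz} with $\lambda\in\ii\R$. For almost every $\lambda$ the function $w$ lies in $\Lz(\dd\phi/\sin\phi)$, solves \eqref{ODE} for $\phi\neq\pi/2$, and has the jump $w(\frac\pi2-)-w(\frac\pi2+)=\tilde\psi(\lambda)$. If $\psi\in\Ran P_z^\circ$, then $w$ vanishes for $\phi>\pi/2$, so $\tilde\psi(\lambda)\in\ell_\kappa^+(\lambda,z)$. Likewise $\tilde\psi(\lambda)\in\ell_\kappa^-(\lambda,z)$ if $\psi\in\ker P_z^\circ$. This proves the first claim.

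Up to constant phases, the Fourier transform acts on the two components of a channel as the Hankel transforms of orders $\mu=\kappa\mp1/2$. In the Mellin representation they replace $r^{-\lambda-1/2}$ by
\begin{align*}
2^{-\lambda}\frac{\Gamma\big(\frac{\mu+1-\lambda}2\big)}{\Gamma\big(\frac{\mu+1+\lambda}2\big)}\,p^{\lambda-1/2}.
\end{align*}
For $\Re a\geq1/4$ the quotient $|\Gamma(a+\frac12)/\Gamma(a)|$ is comparable with $|a|^{1/2}$. So the factors for the two orders have comparable moduli for $|\Re\lambda|\leq1/2$, uniformly in $\kappa$. By Lemma \ref{Lemma_symbol}, both operators are thus also in the momentum space Mellin multipliers whose symbols are holomorphic and uniformly bounded in this strip. By the Paley-Wiener theorem they are uniformly bounded on $\Lz(\R_+,(1+p)\dd p;\C^2)$.
\end{proof}

\section{Proof of Theorem \ref{Theorem_radius}}\label{Section_radius}
We pass from the massless to the massive operator by a regularity argument. Let $\mathfrak{S}$ be the space of bounded operators from $\Lz$ to $\Hh$. It is a two-sided ideal in the algebra of operators which are bounded on both $\Lz$ and $\Hh$.

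\begin{lem}\label{Lemma_transfer}
Let $m=1$, let $V$ satisfy \eqref{molecular_potential} and let $r_V$ be as in Theorem \ref{Theorem_molecules}. For $|z|<r_V$, Formula \eqref{Definition_U} defines a holomorphic family of boundedly invertible operators $U_z$, both on $\Lz$ and on $\Hh$.
\end{lem}
\begin{proof}
Choose smooth bounded functions $\chi_j$ with bounded gradients and $\sum_j\chi_j=1$, such that $\chi_j$ vanishes near $\mathbf{a}_i$ for $i\neq j$. Let $H^\circ_j$, $R^\circ_j(\eta)$, $P^\circ_j$ and $Q^\circ_j$ belong to $D^0-z\nu_j/|\cdot-\mathbf{a}_j|$. Then $B_j:=H^\circ_j\chi_j-\chi_jH_z$ is a bounded matrix function, and
\begin{align*}
\chi_jR_z(\eta)-R^\circ_j(\eta)\chi_j=R^\circ_j(\eta)B_jR_z(\eta).
\end{align*}
By \eqref{resolvent_bounds} the right hand side, multiplied from the left by $|D^0|^{1/2}$, has norm at most $C|\eta|^{-1/2}(1+|\eta|)^{-1}$. This is integrable. Since the projectors are bounded on $\Lz$, we obtain from \eqref{sign_integral}
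\begin{align}\label{smoothing}
\chi_jP_z-P^\circ_j\chi_j\in\mathfrak{S},
\end{align}
locally uniformly in $z$. Using this for $z$ and for $0$, together with Lemmata \ref{Lemma_form_domain} and \ref{Lemma_massless}, we get $\chi_jQ_z-Q^\circ_j\chi_j\in\mathfrak{S}$.

Let $\zeta\geq1$ and $f\in\Hh$. By Lemma \ref{Lemma_projectors} there is a unique $\psi\in\Lz$ with $(\zeta-Q_z)\psi=f$. Then $(\zeta-Q^\circ_j)\chi_j\psi\in\Hh$, so $\chi_j\psi\in\Hh$ by Lemma \ref{Lemma_massless}. Hence $\psi\in\Hh$, and the spectrum of $Q_z$ avoids $[1,\infty)$ in $\Hh$ as well. By Lemmata \ref{Lemma_projectors}, \ref{Lemma_form_domain} and the holomorphic functional calculus, $(1-Q_z)^{-1/2}$ is holomorphic in both spaces. The inverse of $U_z$ is given by \eqref{Definition_U} with $P_z$ and $P_0$ interchanged.
\end{proof}

From now on $V=-1/|\cdot|$, so that $r_V=\gamma_n$ by Lemma \ref{Lemma_Kato}. By Lemma \ref{Lemma_transfer}
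\begin{align*}
\mathtt{h}_z[\varphi]:=\langle U_{\overline z}\varphi,H_zU_z\varphi\rangle
\end{align*}
is a holomorphic family of bounded forms on $P_0\Hh$ for $|z|<\gamma_n$. Thus the radius of convergence is at least $\gamma_n$.

\begin{proof}[Proof of (a)]
The map $U_\gamma^*H_\gamma U_\gamma:\Hh\to\mathsf{H}^{-1/2}$ is an isomorphism. The domain $H_\gamma^{-1}\Lz$ of $D_n(\gamma V)$ is dense in $\Hh$. Hence this map commutes with $P_0$, and its part on $P_0\Hh$ is non-negative. A non-negative isomorphism is coercive by the Cauchy-Schwarz inequality, so
\begin{align}\label{coercive}
\mathtt{h}_\gamma[\varphi]\geq c\|\varphi\|^2_{\Hh}.
\end{align}
In particular $\mathtt{h}_\gamma$ is the closed form of the exact electronic Hamiltonian. Cauchy's estimates and \eqref{coercive} give \eqref{relative_error}. If $\varepsilon:=C\tau^K<1$, then $(1-\varepsilon)\mathtt{h}_\gamma\leq\mathtt{h}_\gamma^K\leq(1+\varepsilon)\mathtt{h}_\gamma$. So $\mathtt{h}^K_\gamma$ is closed and positive, its minimax values obey the same inequalities, and the inverses of the two associated operators differ by $O(\varepsilon)$ in norm.
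\end{proof}

For the converse we work in a channel with $\kappa=\kappa_n$ and on the line $\lambda=-\frac12+\ii s$, $s\in\R$. Let $\mathcal{U}(\lambda,z)$ be given by \eqref{Definition_U} with $\mathcal{P}(\lambda,z)$ and $\mathcal{P}(\lambda,0)$ in place of $P_\gamma$ and $P_0$. With $\mathbf{e}_s:=\mathbf{e}(\Theta(\lambda,0))$ we define
\begin{align}\label{Definition_F}
F_s(z):=\big\langle\mathcal{U}(\lambda,\overline z)\mathbf{e}_s,(\ii sJ+\kappa_n\sigma_3-z)\,\mathcal{U}(\lambda,z)\mathbf{e}_s\big\rangle_{\C^2}=\sum_{k=0}^\infty F_{s,k}z^k.
\end{align}
By Lemma \ref{Lemma_symbol} this function is holomorphic for $|z|<\gamma_n$. Its coefficients are real.

\begin{lem}\label{Lemma_scaling}
For $s\in\R$ there are $C_s>0$ and $\varphi_{\varepsilon,L}\in P_0\Hh$, $\varepsilon\in(0,1)$, $L\geq1$, with
\begin{align*}
\lim_{L\to\infty}\|\varphi_{\varepsilon,L}\|=0,\quad\limsup_{L\to\infty}\|\varphi_{\varepsilon,L}\|_{\Hh}\leq C_s,\quad
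\lim_{\varepsilon\to0}\lim_{L\to\infty}\mathtt{h}^{(k)}[\varphi_{\varepsilon,L}]=F_{s,k}
\end{align*}
for every $k\in\mathbb{N}_0$.
\end{lem}
\begin{proof}
Let $|z|$ be so small that $Q_z$ and $Q_z^\circ$ have norm at most $1/2$ in $\Lz$ and $\Hh$, and let $U_z^\circ$ be the massless version of $U_z$. By \eqref{smoothing} with $\chi_1=1$ and the binomial series, $U_zP_0-U_z^\circ P_0^\circ$ is bounded in $\mathfrak{S}$. For $\psi\in\Hh$ put $\psi_L:=L^{(n-1)/2}\psi(L\,\cdot)$. Then $\|\psi_L\|\to0$, while $\||D^0|^{1/2}\psi_L\|$ is constant. Since $U_z^\circ P_0^\circ$ commutes with dilations,
\begin{align}\label{scaling_limit}
\lim_{L\to\infty}\mathtt{h}_z[P_0\psi_L]=\langle U^\circ_{\overline z}P_0^\circ\psi,H_z^\circ U_z^\circ P_0^\circ\psi\rangle.
\end{align}
The convergence is uniform for small $z$, so the Taylor coefficients converge too.

For a function $f$ of class $\Hh$ in our channel we can move the contour in \eqref{Mellin} to $\Re\lambda=-1/2$. By \eqref{channel} and $\ee^{-\pi J/4}\sigma_1\ee^{\pi J/4}=\sigma_3$,
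\begin{align*}
\langle f,H_z^\circ f\rangle=\int_\R\big\langle\tilde f(-\tfrac12+\ii s'),(\ii s'J+\kappa_n\sigma_3-z)\tilde f(-\tfrac12+\ii s')\big\rangle_{\C^2}\dd s'.
\end{align*}
By Lemma \ref{Lemma_massless}, $U_z^\circ P_0^\circ$ acts as multiplication by the bounded continuous function $\mathcal{U}(\cdot,z)\mathcal{P}(\cdot,0)$. Let $\tilde\psi(-\frac12+\ii s')$ be $\mathbf{e}_s$ times an $\Lz$-normalised Gaussian in $s'$ with centre $s$ and width $\varepsilon$. Then $\psi\in\Hh$ and $\||D^0|^{1/2}\psi\|$ is bounded in $\varepsilon$. As $\varepsilon\to0$, the right hand side of \eqref{scaling_limit} tends to $F_s(z)$, uniformly for small $z$. So $\varphi_{\varepsilon,L}:=P_0\psi_L$ has the required properties.
\end{proof}

\begin{lem}\label{Lemma_branch}
For every $\gamma>\gamma_n$ there is an $s\in\R$ such that the radius of convergence $\varrho$ of \eqref{Definition_F} is smaller than $\gamma$ and $F_s$ continues holomorphically to a neighbourhood of the point $z=\varrho$.
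\end{lem}
\begin{proof}
We abbreviate $\Theta_z:=\Theta(\lambda,z)$. For $\theta\in\C$ we have
\begin{align*}
\mathcal{P}(\lambda,z)\mathbf{e}(\theta)=\frac{\cos(\Theta_{-z}+\theta)}{\cos(\Theta_{-z}+\Theta_z)}\,\mathbf{e}(\Theta_z).
\end{align*}
Any two projectors satisfy $P'PP'=(1-(P-P')^2)P'$. It follows that $\mathcal{U}(\lambda,z)\mathbf{e}_s=a(\lambda,z)\mathbf{e}(\Theta_z)$ with
\begin{align}\label{a_squared}
a(\lambda,z)^2=\frac{\cos(\Theta_{-z}+\Theta_0)\cos(2\Theta_0)}{\cos(\Theta_z+\Theta_0)\cos(\Theta_z+\Theta_{-z})}.
\end{align}
Hence $F_s(z)=a(\lambda,z)a(\overline\lambda,z)b(s,z)$, where
\begin{align*}
b(s,z):=\mathbf{e}\big(\Theta(\overline\lambda,z)\big)^{\top}(\ii sJ+\kappa_n\sigma_3-z)\,\mathbf{e}\big(\Theta(\lambda,z)\big).
\end{align*}
All angles are holomorphic near $(s,z)=(0,\gamma_n)$. For $s=0$ and real $z$, Relations \eqref{symmetries} and \eqref{explicit} give
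\begin{align*}
b(0,z)=\kappa_n\cos2\Theta_z-z=(\kappa_n-z)\big(1-q_n(z)^2\big)\cos^2\Theta_z>0.
\end{align*}
They also show that $0<\Theta(\frac12,-\gamma_n)<\Theta(\frac12,0)<\pi/4$. By Lemma \ref{Lemma_explicit}, the only cosine in \eqref{a_squared} which vanishes at $(0,\gamma_n)$ is therefore
\begin{align*}
\cos(\Theta_{-z}+\Theta_0)=\cos\big(\Theta(\tfrac12-\ii s,z)+\Theta(\tfrac12-\ii s,0)\big).
\end{align*}
By \eqref{monotonicity} and the implicit function theorem, it has for small $s$ a single simple zero $z(s)$ near $\gamma_n$. Here $z(0)=\gamma_n$ and $z'(0)\in\ii\R\setminus\{0\}$. Thus there is a disc $\mathbb{D}$ centred at $\gamma_n$ such that for all small $s$
\begin{align*}
F_s(z)^2=\big(z-z(s)\big)\big(z-z(-s)\big)G_s(z)\quad\text{for }z\in\mathbb{D},\ |z|<\gamma_n,
\end{align*}
where $G_s$ is holomorphic and has no zeros in $\mathbb{D}$.

For small real $s\neq0$ the points $z(\pm s)$ are distinct and not real. The square of a holomorphic function has no simple zeros, so $\gamma_n\leq\varrho\leq|z(s)|$. If $s$ is small enough, then $\varrho<\gamma$ and $\varrho\in\mathbb{D}$. The right hand side of the last formula does not vanish at the real point $\varrho$, so it has a holomorphic square root there.
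\end{proof}

\begin{proof}[Proof of (b) and of the upper bound on the radius]
Let $\gamma>\gamma_n$ and choose $s$ as in Lemma \ref{Lemma_branch}. By Lemma \ref{Lemma_scaling} we have $|F_{s,k}|\leq C_s^2\|\mathtt{h}^{(k)}\|$. So the radius of convergence of \eqref{Definition_h} is at most $\varrho<\gamma$. Since $\gamma>\gamma_n$ is arbitrary, it equals $\gamma_n$.

Put $A_K:=\sum_{k\leq K}F_{s,k}\gamma^k$. The series
\begin{align*}
\sum_{K=0}^\infty A_Kt^K=\frac{F_s(\gamma t)}{1-t}
\end{align*}
has radius of convergence $\varrho/\gamma<1$, and its sum is regular at $t=\varrho/\gamma$. By Pringsheim's theorem (Section 7.21 in \cite{Titchmarsh}), a power series with eventually non-negative coefficients is singular at the positive point of its circle of convergence. Hence $A_K<0$ for infinitely many $K$. For such $K$ and small $\varepsilon$, Lemma \ref{Lemma_scaling} shows that $\mathtt{h}^K_\gamma[\varphi_{\varepsilon,L}]$ has a negative limit as $L\to\infty$, while $\|\varphi_{\varepsilon,L}\|\to0$. So $\mathtt{h}_\gamma^K$ is unbounded from below.
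\end{proof}

\begin{rem}
For $n=3$, Relations \eqref{explicit} and \eqref{a_squared} give
\begin{align*}
\frac{F_0(z)}{F_0(0)}=1-\frac12\Big(\frac\pi2+\frac2\pi\Big)z+\frac18\Big(\frac\pi2-\frac2\pi\Big)^2z^2+O(z^3).
\end{align*}
The first zeros of the Taylor polynomials of degree one and two are approximately $0.906$ and $1.006$. These are the known critical couplings of the Brown-Ravenhall operator \cite{Evans-Perry-Siedentop} and of the Jansen-He\ss{} operator \cite{Brummelhuis-Siedentop-Stockmeyer}.
\end{rem}

\section{Proof of Theorem \ref{Theorem_molecules}}
The norm of $\Hh(\R^{nN})$ is equivalent to $(\sum_i\|T_i^{1/2}\cdot\|^2)^{1/2}$, where $T_i$ is $|D^1|$ in the $i^{\mathrm{th}}$ variable. By Lemma \ref{Lemma_transfer} the family $U_z^{\otimes N}$ is therefore holomorphic on this space for $|z|<r_V$. The electron repulsion is a bounded form on it by Herbst's inequality. As in Section \ref{Section_radius}, $\mathtt{h}_{\gamma,N}$ extends to a holomorphic family of bounded forms for $|z|<r_V$.

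The proof of \eqref{coercive} applies to the present $V$. For $\gamma\geq0$ the repulsion is non-negative and $U_\gamma$ is unitary. So $\mathtt{h}_{\gamma,N}$ dominates the sum of the one particle forms and is coercive. The rest of the proof of (a) is unchanged. The last claim of the theorem follows from Lemma \ref{Lemma_Kato}.\qed

\begin{proof}[Proof of Corollary \ref{Corollary_molecules}]
It is enough to show $\mathsf{k}_1(v)<1$ for $v:=|V|+b$. For non-negative weights $v_i$, the elementary bound on the norm of a block operator gives
\begin{align}\label{subadditive}
\Big\|\Big(\sum_iv_i\Big)^{1/2}R_0(\eta)\Big(\sum_iv_i\Big)^{1/2}\Big\|^2\leq\sum_{i,j}\|v_i^{1/2}R_0(\eta)v_j^{1/2}\|^2.
\end{align}
With Lemma \ref{Lemma_Kato} and $2/|\mathbf{x}|\leq1-\Delta$ this yields $\mathsf{k}_1(\nu/|\cdot|+c)\leq\nu+c$ for every constant $c\geq0$. Also $\mathsf{k}_1(c)\leq c$.

Let $\chi_j$ be equal to $1$ for $|\mathbf{x}-\mathbf{a}_j|\leq d/4$, to $\sin(2\pi|\mathbf{x}-\mathbf{a}_j|/d)$ for $d/4\leq|\mathbf{x}-\mathbf{a}_j|\leq d/2$, and to $0$ elsewhere. Put $\chi_0:=(1-\sum_{j\geq1}\chi_j^2)^{1/2}$ and $k_0:=\nu+w_0+b$. We have $v\leq\nu/|\cdot-\mathbf{a}_j|+w_0+b$ on the support of $\chi_j$ for $j\geq1$, and $v\leq k_0$ on the support of $\chi_0$. Hence for $\psi\in\mathsf{H}^1$
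\begin{align*}
k_0^{-2}\|v^{1/2}\psi\|^2&\leq\sum_{j=0}^M\|v^{-1/2}(D^1+\ii\eta)\chi_j\psi\|^2\\
&\leq\|v^{-1/2}(D^1+\ii\eta)\psi\|^2+\frac{4\pi^2}{b^2d^2}\|v^{1/2}\psi\|^2.
\end{align*}
In the second step we used $\sum_j\chi_j\nabla\chi_j=0$, $\sum_j|\nabla\chi_j|^2\leq4\pi^2/d^2$ and $v\geq b$. Now \eqref{molecular_condition} gives $\mathsf{k}_1(v)<1$.
\end{proof}

\begin{rem}
Let $n=3$ and $V_{\mathrm b}=0$. In a recent preprint Ammari and Qiu \cite{Ammari-Qiu} prove that $\big\||\cdot-\mathbf{a}|^{-1/2}(D^m)^{-1}|\cdot-\mathbf{a}'|^{-1/2}\big\|\leq1$ for all $m>0$ and $\mathbf{a},\mathbf{a}'\in\R^3$. Multiplication from the left and right by constant unitary matrices turns $D^1+\ii\eta$ into $D^m$ with $m=\sqrt{1+\eta^2}$. So their result and \eqref{subadditive} give $\mathsf{k}_1(|V|)\leq\sum_j\nu_j$. If the total charge $\sum_j\nu_j$ is below $\gamma_3$, the expansion then converges at $\gamma=1$ for all positions of the nuclei. Nothing else in this paper depends on \cite{Ammari-Qiu}.
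\end{rem}

\section{Proof of Theorem \ref{Theorem_subcritical}}
By Lemma \ref{Lemma_Kato} the results of Section \ref{Section_projectors} apply for $|z|<\kappa_n$. For real $\gamma$ we have $0\leq Q_\gamma\leq1$, and $1$ is not in the spectrum of $Q_\gamma$ by Lemma \ref{Lemma_projectors}. Hence $\|P_\gamma-P_0\|<1$.

By Lemmata \ref{Lemma_projectors} and \ref{Lemma_form_domain}, the linear equation \eqref{Kato_transport} has holomorphic coefficients in the disc $|z|<\kappa_n$, both in $\Lz$ and in $\Hh$. So $\tilde U_z$ and its inverse are holomorphic there in both spaces. Moreover $\tilde U_zP_0=P_z\tilde U_z$, and $\tilde U_\gamma$ is unitary for real $\gamma$ (Sections II.4.2 and II.6.2 in \cite{Kato-book}). These are the only properties of $U_z$ used in the proof of Theorem \ref{Theorem_radius} (a).

Finally, write $P_z=P_0+zP^{(1)}+z^2P^{(2)}+O(z^3)$. Then $[P^{(1)},P_0]^2=-(P^{(1)})^2$, and both \eqref{Definition_U} and \eqref{Kato_transport} lead to
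\begin{align*}
1+z[P^{(1)},P_0]+z^2\Big([P^{(2)},P_0]-\tfrac12(P^{(1)})^2\Big)+O(z^3).
\end{align*}
Thus the two expansions agree up to the second order.\qed

\begin{thebibliography}{10}

\bibitem{Ammari-Qiu}
Habib Ammari and Jiayu Qiu.
\newblock The concentration conjecture for {D}irac-{C}oulomb operators.
\newblock {\em Preprint}, arXiv:2610.28193, 2026.

\bibitem{Brummelhuis-Siedentop-Stockmeyer}
Raymond Brummelhuis, Heinz Siedentop, and Edgardo Stockmeyer.
\newblock The ground state energy of relativistic one-electron atoms according to {J}ansen and {H}ess.
\newblock {\em Documenta Mathematica}, 7:167--182, 2002.

\bibitem{Cuenin}
Jean-Claude Cuenin.
\newblock Block-diagonalization of operators with gaps, with applications to {D}irac operators.
\newblock {\em Reviews in Mathematical Physics}, 24(8):1250021, 2012.

\bibitem{Douglas-Kroll}
Marvin Douglas and Norman~M. Kroll.
\newblock Quantum electrodynamical corrections to the fine structure of helium.
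\newblock {\em Annals of Physics}, 82:89--155, 1974.

\bibitem{Evans-Perry-Siedentop}
William~D. Evans, Peter Perry, and Heinz Siedentop.
\newblock The spectrum of relativistic one-electron atoms according to {B}ethe and {S}alpeter.
\newblock {\em Communications in Mathematical Physics}, 178(3):733--746, 1996.

\bibitem{Herbst}
Ira~W. Herbst.
\newblock Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$.
\newblock {\em Communications in Mathematical Physics}, 53(3):285--294, 1977.

\bibitem{Hess}
Bernd~A. He\ss.
\newblock Relativistic electronic-structure calculations employing a two-component no-pair formalism with external-field projection operators.
\newblock {\em Physical Review A}, 33:3742--3748, 1986.

\bibitem{Huber-Stockmeyer}
Matthias Huber and Edgardo Stockmeyer.
\newblock Perturbative implementation of the {F}urry picture.
\newblock {\em Letters in Mathematical Physics}, 79:99--108, 2007.

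\bibitem{Kato-book}
Tosio Kato.
\newblock {\em Perturbation theory for linear operators}.
\newblock Springer-Verlag, second edition, 1976.

\bibitem{Kato}
Tosio Kato.
\newblock Holomorphic families of {D}irac operators.
\newblock {\em Mathematische Zeitschrift}, 183(3):399--406, 1983.

\bibitem{Langer-Tretter}
Heinz Langer and Christiane Tretter.
\newblock Diagonalization of certain block operator matrices and applications to {D}irac operators.
\newblock In {\em Operator theory and analysis}, volume 122 of {\em Operator Theory: Advances and Applications}, pages 331--358. Birkh\"auser, 2001.

\bibitem{Mueller}
David M\"uller.
\newblock Minimax principles, {H}ardy-{D}irac inequalities and operator cores for two and three dimensional {C}oulomb-{D}irac operators.
\newblock {\em Documenta Mathematica}, 21:1151--1169, 2016.

\bibitem{Nenciu}
Gheorghe Nenciu.
\newblock Self-adjointness and invariance of the essential spectrum for {D}irac operators defined as quadratic forms.
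\newblock {\em Communications in Mathematical Physics}, 48(3):235--247, 1976.

\bibitem{Reiher-Wolf}
Markus Reiher and Alexander Wolf.
\newblock Exact decoupling of the {D}irac {H}amiltonian. {I}. {G}eneral theory.
\newblock {\em Journal of Chemical Physics}, 121:2037--2047, 2004.

\bibitem{Siedentop-Stockmeyer}
Heinz Siedentop and Edgardo Stockmeyer.
\newblock The {D}ouglas-{K}roll-{H}e\ss{} method: convergence and block-diagonalization of {D}irac operators.
\newblock {\em Annales Henri Poincar\'e}, 7:45--58, 2006.

\bibitem{Thaller}
Bernd Thaller.
\newblock {\em The {D}irac equation}.
\newblock Springer-Verlag, Berlin, 1992.

\bibitem{Titchmarsh}
Edward~C. Titchmarsh.
\newblock {\em The theory of functions}.
\newblock Oxford University Press, second edition, 1939.

\bibitem{Whittaker-Watson}
Edmund~T. Whittaker and George~N. Watson.
\newblock {\em A course of modern analysis}.
\newblock Cambridge University Press, 1996.

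\bibitem{Willems}
Jan~C. Willems.
\newblock Least squares stationary optimal control and the algebraic {R}iccati equation.
\newblock {\em IEEE Transactions on Automatic Control}, 16:621--634, 1971.

\end{thebibliography}
\end{document}
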